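\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\reg}{\mathrm{reg}}

\title{An obstruction to the Fueter category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the category which Doan and Rezchikov propose to associate with a pair of complex Lagrangians in a hyperk\"ahler manifold does not exist in general. The counterexample is a polynomially embedded Lagrangian plane $L$ in flat $\C^4$, paired with a family of parallel affine planes. No family of categories has the required invariance properties, however Fueter maps are counted and whatever the coefficient field and grading. The obstruction is categorical: pseudo-holomorphic strips satisfy a uniform $C^0$ bound, and the numerical wall-crossing problem has a solution.

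We also write down smooth Fueter maps with boundary on $L$ which converge to a map with a non-removable singularity. In the positive direction, we prove that the obstruction vanishes for Lagrangians which can be straightened, after stabilization, by a holomorphic symplectomorphism.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper shows that holomorphic Floer theory cannot always be categorified. Let $(M,I,J,K)$ be a hyperk\"ahler manifold with holomorphic symplectic form $\Omega=\omega_J+i\omega_K$, and let $L_0,L_1\subset M$ be complex Lagrangians. Doan and Rezchikov \cite{DR} propose an $A_\infty$-category $\mathrm{Fuet}(L_0,L_1)$, which plays the role of the Fukaya--Seidel category of the holomorphic action functional on paths from $L_0$ to $L_1$; see also \cite[Conjecture 2.9]{Bou}. Its generating objects are the intersection points. Its morphism complexes are spanned by strips which are holomorphic for one of the complex structures $J_\theta=(\cos\theta)J+(\sin\theta)K$. Its structure maps are to count solutions of the \emph{Fueter equation}
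\begin{equation}\label{eq:fueter}
I\partial_\tau U+J\partial_sU+K\partial_tU=0,\qquad U\colon[0,1]\times\R^2\to M,
\end{equation}
with boundary on $L_0$ and $L_1$. These categories are meant to be the morphisms in the $2$-category of the three-dimensional $A$-model.

The finite-dimensional prototype of this construction was proposed in \cite{GMW,Hay} and developed in \cite{Wan}. In infinite dimensions, the main difficulty has been understood to be compactness for \eqref{eq:fueter}, see \cite{Wal,Rze}. Interior bubbling does not occur if $M$ is flat \cite{HNS}, so exact Lagrangians in a quaternionic vector space should be the most favourable case. \emph{We prove that the proposal fails already in this case.}

Let $X=\C^2$ and $M=T^*X$, with coordinates $(q,p)$, the form $\Omega=\rd p\wedge\rd q$, and any compatible translation-invariant hyperk\"ahler metric. Let $L\subset M$ be the surface parametrized by $(a,b)\in\C^2$ as follows:
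\begin{equation}\label{eq:L}
q_1=(1-2ab)(1-b^2),\qquad q_2=b-a-3ab^2,\qquad p_1=a,\qquad p_2=2ab-1.
\end{equation}
This is a closed, embedded complex Lagrangian isomorphic to $\C^2$. In particular, $p\,\rd q|_L=\rd S$ for a polynomial $S$, there are no non-constant pseudo-holomorphic discs on $L$, and all its characteristic classes vanish. We pair $L$ with the cotangent fibers $P_x=\{q=x\}$. The critical values of the action functional, or \emph{actions}, form the set
\[
A_x=S(L\cap P_x)\subset\C.
\]
It has four elements for $x$ in a Zariski open set $X^\reg\subset X$.

Denote by $\cF_x$ the putative triangulated category $\mathrm{Fuet}(L,P_x)$, linear over a field $k$. The proposal, as described in \cite[\S\S2.1--2.5 and B.1]{DR}, calls for the following properties. The terminology is reviewed in Section~\ref{sec:formal}.
\begin{itemize}
\item[(F1)] For $x\in X^\reg$, a distinguished system of vanishing paths for $A_x$ determines an exceptional collection in $\cF_x$, whose objects are called \emph{thimbles}. Hurwitz moves of the paths act by mutations.
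\item[(F2)] A path in $X^\reg$ induces an equivalence of categories, which takes the thimbles of a system to the thimbles of the transported system, up to shifts.
\item[(F3)] The equivalence induced by a loop fixes every thimble up to isomorphism and shift.
\end{itemize}
The last two express invariance under holomorphic Hamiltonian isotopies: the planes $P_x$ are translates of one another and $X$ is contractible. All three hold for Fukaya--Seidel categories of deformations of an isolated singularity, see Proposition~\ref{prop:seidel}. One can also trade (F3) for the following two properties.
\begin{itemize}
\item[(F3$'$)] The equivalence induced by a loop fixes the class of every thimble in $K_0(\cF_x)\otimes k$ up to sign.
\item[(F4)] If the segment between two actions contains no other action, and the two intersection points are not joined by a $J_\theta$-holomorphic strip for any $\theta$, then the thimbles adjacent along this segment are orthogonal.
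\end{itemize}
Property (F3$'$) reflects the expectation that the Hochschild homology of $\cF_x$, which has the thimbles as a basis, is the Floer cohomology of $(L,P_x)$. Property (F4) holds whenever the morphism complexes are spanned by strips.

\begin{theorem}[Non-existence]\label{thm:main}
Let $L$ be the Lagrangian \eqref{eq:L}. Over any field and with any grading, there is no family of categories $\cF_x$ satisfying \textup{(F1), (F2), (F3)}. There is also none satisfying \textup{(F1), (F2), (F3$'$), (F4)}.
\end{theorem}

\begin{remark}
The theorem makes no assumption on the structure maps. It therefore applies to every perturbation or regularization of \eqref{eq:fueter}, and to every rule for counting singular solutions. Taking products with the zero section of $T^*\C^m$ gives examples in all quaternionic dimensions at least two.
\end{remark}

\begin{remark}
The proposal in \cite{DR} leaves open which non-compact Lagrangians should be allowed, and we do not claim that $L$ is conical in the sense of that paper. However, the proof of Theorem~\ref{thm:main} uses only a compact piece of $L$, so no choice of auxiliary data at infinity can help. The obstruction is also stable under perturbations which are small on a large ball, see Theorem~\ref{thm:closed}. The theorem does not affect the conjecture in \cite{DR} concerning graphs of holomorphic differentials.
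\end{remark}

One might suspect that something goes wrong with $L$ before categorification. The next result excludes the two natural possibilities: that strips escape to infinity, and that the Cecotti--Vafa wall-crossing formula \cite{CV} is inconsistent.

\begin{theorem}[No numerical obstruction]\label{thm:numerical}
~
\begin{enumerate}
\item For $x$ in a compact subset of $X$ and all $\theta$, the $J_\theta$-holomorphic strips joining points of $L\cap P_x$ are contained in a fixed compact subset of $M$.
\item Conditions \textup{(F1), (F2), (F3)} can be satisfied if categories and exceptional collections are replaced by lattices with a bilinear form and semiorthonormal bases.
\end{enumerate}
\end{theorem}

The difference between the two levels is that wall-crossing for categories produces cones rather than direct sums, as emphasized by Khan and Moore \cite{KM}. In our example two contributions to a morphism space cancel numerically, but there can be no differential between them.

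On the analytic side, compactness for the Fueter equation fails on $L$, although $M$ is flat and $L$ is exact.

\begin{theorem}[Boundary singularities]\label{thm:singular}
For the flat metric \eqref{eq:metric} on $M$, there are uniformly bounded smooth Fueter maps $U_\lambda\colon[0,\infty)\times\R^2\to M$, $\lambda>0$, with boundary on $L$, which converge in $W^{1,2}_{\mathrm{loc}}$ as $\lambda\to0$ to a Fueter map with a non-removable singularity at a boundary point.
\end{theorem}

Finally, we give a sufficient condition for the obstruction to vanish. By a \emph{finite Lagrangian} we mean a smooth, connected, closed algebraic Lagrangian in $T^*\C^n$ which is finite over $\C^n$ and on which $p\,\rd q$ has a regular primitive. We call it \emph{unobstructed} if it admits a family of categories satisfying (F1), (F2), (F3).

\begin{theorem}[Existence]\label{thm:existence}
Let $\Lambda\subset T^*\C^n$ be a finite Lagrangian. Suppose that for some $m\geq0$, a holomorphic symplectomorphism of $T^*\C^{n+m}$ takes the zero section to $\Lambda\times\C^m$. Then $\Lambda$ is unobstructed.
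\end{theorem}

The categories in this theorem are obtained by finite-dimensional approximation. We do not prove that they are canonical or that they can be computed by counting Fueter maps. Nevertheless, they suffice to turn the obstruction into a geometric statement.

\begin{corollary}
For no $m\geq0$ is $L\times\C^m$ the image of a linear subspace under a holomorphic symplectomorphism of $\C^{4+2m}$.
\end{corollary}

We end with some related work. Kanel-Belov and Fedorov \cite{KBF} recently found Lagrangian affine spaces which admit no multiplicity one quantization by a $\mathcal D$-module, contrary to a conjecture of Kontsevich. Their obstruction lies one categorical level below ours. Conditions (F1)--(F3) are an elementary version of the notion of a perverse schober with prescribed singular support, for which see \cite{Oki}. The lattice in Theorem~\ref{thm:numerical} belongs to Carter's conjugacy class $D_4(a_1)$ \cite{Car}, familiar from Pavlyk's algebraic Frobenius manifold \cite{Pav}, and $L$ is a symplectic reduction of the cone over the classical Legendrian surface $\mathbb P^1\times\mathbb P^1\subset\mathbb P^5$. The use of a non-zero Floer group with zero Euler characteristic to detect knotting goes back to Seidel \cite{Sei99}.

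Section~\ref{sec:formal} develops the formal consequences of the properties above. In Section~\ref{sec:example} we prove Theorem~\ref{thm:main} and the second part of Theorem~\ref{thm:numerical}. Section~\ref{sec:analysis} contains the $C^0$ bound and the proof of Theorem~\ref{thm:singular}. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}, and Section~\ref{sec:problems} lists some open problems.

\section{Formal aspects}\label{sec:formal}

\subsection{Exceptional collections}

Our categories are the cohomology categories of twisted complexes over $k$-linear $A_\infty$-categories. They are graded by $\Z$ or $\Z/N$, with odd $N$ allowed in characteristic two. We write $h(E,F)=\dim\Hom^*(E,F)$ and assume that it is finite. Objects $E,F$ are \emph{orthogonal} if $h(E,F)=h(F,E)=0$. An \emph{exceptional collection} is a sequence $(E_1,\dots,E_d)$ with $h(E_i,E_i)=1$ and $h(E_j,E_i)=0$ for $i<j$. Its objects are always considered up to isomorphism and shift. Two collections, possibly in different categories, are \emph{equivalent} if they are matched by an exact $k$-linear equivalence of the triangulated subcategories they generate.

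The mutation of $F$ through $E$ is the cone $T_EF$ of the evaluation map $\Hom^*(E,F)\otimes E\to F$. We use three standard facts, see \cite{Bon} and \cite[\S5]{Sei08}.
\begin{itemize}
\item[(M1)] The operations $\sigma_i\colon(E_i,E_{i+1})\mapsto(T_{E_i}E_{i+1},E_i)$ define an action of the braid group on exceptional collections, preserving the generated subcategory.
\item[(M2)] Mutating a block of consecutive objects through an adjacent object produces an equivalent block.
\item[(M3)] The full twist acts as the Serre functor of the generated subcategory.
\end{itemize}

Let $A\subset\C$ be a finite set. A \emph{distinguished system} for $A$ consists of disjoint embedded paths, one from each point of $A$, which eventually go vertically downwards. They are ordered from left to right at infinity. The braid group acts freely and transitively on isotopy classes of systems by Hurwitz moves: $\sigma_i$ reroutes the $(i+1)$-st path over the starting point of the $i$-th path and down its left side.

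\begin{definition}
A \emph{collection on $A$} is a braid-equivariant assignment of an exceptional collection to each distinguished system for $A$.
\end{definition}

This is the structure in (F1). An exceptional collection assigned to a single system extends uniquely to a collection on $A$. It is therefore no restriction to use arbitrary paths in place of the parallel rays of \cite{DR}. A motion of $A$ extends to a compactly supported isotopy of $\C$, which \emph{transports} systems and hence collections. Property (F2) says that the transport of the collection on $A_x$ to $A_{x'}$ is equivalent to the collection given there, and (F3) says that transport around a loop \emph{fixes} it. Conversely, a collection fixed by all loops defines a family satisfying (F1)--(F3), with $\cF_x$ independent of $x$. Whether a given loop fixes a collection depends only on the equivalence class of the collection.

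Call $A'\subset A$ \emph{convex} if $A'=A\cap D$ for a bounded convex open set $D$ with $\partial D\cap A=\emptyset$. Join $D$ to $-i\infty$ by a band avoiding $A$. Consider systems in which the paths from $A'$ lie in the union of $D$ and the band, and the other paths lie outside. The former are consecutive, and their objects define a collection on $A'$, called the \emph{restriction}. Two choices of the band and of the outside paths differ by Hurwitz moves in which $D$ is treated as one point. By (M2), the restriction is well defined up to equivalence. It is transitive, and it commutes with transport as long as no point crosses $\partial D$. If a loop fixes the collection, and no point crosses $\partial D$ or the band, then it fixes the restriction. The two thimbles in (F4) are, by definition, those of the restriction to a convex subset with two elements.

\subsection{Splitting}

Suppose that the points of $A$ are coloured with two colours. A collection on $A$ \emph{splits} if, for some system, objects of different colours are orthogonal. In that case let $\mathcal C_1,\mathcal C_2$ be the subcategories generated by the objects of each colour. A Hurwitz move either exchanges two objects of different colours or is a mutation within one colour. Thus, in every system, the objects of colour $j$ lie in $\mathcal C_j$. It follows that splitting does not depend on the system and is preserved by transport and restriction. Moreover, \emph{deleting} the objects of the second colour produces a collection on the points of the first colour, and this operation commutes with transport and restriction.

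\begin{lemma}\label{lem:segment}
Suppose that a collection on $A$ does not split, but its restriction to every proper convex subset does. Then the convex hull of $A$ is a segment whose endpoints have different colours.
\end{lemma}

\begin{proof}
After a rotation, the points $w_1,\dots,w_d$ of $A$ have strictly increasing real parts. If they are not collinear, then after a further rotation by $\pi$, if necessary, some vertex $w_j$ of the convex hull lies above the segment $[w_1,w_d]$. Let $(E_1,\dots,E_d)$ correspond to the system of vertical rays. The restrictions to $A\setminus\{w_1\}$ and $A\setminus\{w_d\}$ split. Hence $w_1$ and $w_d$ have different colours and $h(E_1,E_d)\neq0$.

Suppose that the vertex $w_j$ exists. It lies outside the convex set swept out by moving the convex hull of $A\setminus\{w_j\}$ downwards. Rerouting the $j$-th path over $w_{j-1},\dots,w_1$ takes it off this set and does not change the other objects. The restriction to $A\setminus\{w_j\}$ therefore contains $E_1$ and $E_d$, and does not split. This is a contradiction.
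\end{proof}

\subsection{Collisions of actions}

Let $\Lambda$ be a finite Lagrangian over $X=\C^n$, with primitive $S$. Let $w_1,\dots,w_d$ be the values of $S$ on $\Lambda\cap P_x$, counted with multiplicity. Then $\Delta=\prod_{i<j}(w_i-w_j)^2$ is a polynomial in $x$, and we set $X^\reg=\{\Delta\neq0\}$. Away from the branch locus, the action of an intersection point $m_j$ satisfies
\begin{equation}\label{eq:dw}
\rd w_j=p(m_j)\cdot\rd x.
\end{equation}
Distinct points of a fiber have distinct $p$, so $\Delta$ is not identically zero.

Fix any $x_*\in X$ and a value $w_*$ of $S$ on $\Lambda\cap P_{x_*}$. For $x\in X^\reg$ close to $x_*$, the actions close to $w_*$ form a convex subset of $A_x$, which we call a \emph{cluster}. Each of its elements \emph{belongs} to a point of $\Lambda\cap P_{x_*}$, the limit of the corresponding intersection point. A single disc and band can be used for all $x$ near $x_*$. Hence (F3) and (F3$'$) apply to the restriction to the cluster and to loops near $x_*$. In the following three lemmas we assume (F1) and (F2), and $x\in X^\reg$ is sufficiently close to $x_*$.

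\begin{lemma}\label{lem:orth}
Assume \textup{(F3)}. Colour a cluster so that actions belonging to the same point have the same colour. Then the restriction to the cluster splits.
\end{lemma}

\begin{proof}
The intersection of $X^\reg$ with a small ball is connected, so it is enough to consider one $x$. Let $m_1,\dots,m_l$ be the points of $\Lambda\cap P_{x_*}$ with action $w_*$. Choose $\xi\in\C^n$ such that the numbers $\lambda_j=p(m_j)\cdot\xi$ have distinct real parts and $\Delta(x_*+t\xi)\not\equiv0$. By \eqref{eq:dw}, the actions at $x_*+t\xi$ belonging to $m_j$ are $w_*+t\lambda_j+o(t)$. For small $t>0$, the vertical rays therefore divide the objects into consecutive blocks, one for each point. Let $\mathcal B_1,\dots,\mathcal B_l$ be the subcategories they generate, in order.

As $t$ circles the origin, the cluster undergoes a full twist composed with braids inside the blocks. By (F3) and (M3), the Serre functor $\mathsf S$ of the category generated by the cluster preserves each $\mathcal B_j$. For $i<j$, $E\in\mathcal B_i$ and $F\in\mathcal B_j$, we conclude that $h(E,F)=h(F,\mathsf SE)=0$.
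\end{proof}

For Theorem~\ref{thm:main} we need only clusters with two elements. There the proof simply says that $F\cong T_EF$ up to shift, whereas $h(E,T_EF)=0$. The same conclusion follows from (F4).

\begin{lemma}\label{lem:strips}
Assume \textup{(F4)}. If a cluster consists of two actions belonging to different points $m,m'$, then its two objects are orthogonal.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $m$ is the only point of $\Lambda\cap P_{x_*}$ within distance $\delta$ of $m$. The boundary of a strip joining the two intersection points crosses the sphere $\{y\in P_x:|y-m|=\delta\}$. The distance from this sphere to $\Lambda$ is bounded below as $x\to x_*$. By the monotonicity lemma \cite{Sik}, the area of the strip is bounded below by a positive constant. But the area is at most the distance between the two actions, which tends to zero. So there are no strips.
\end{proof}

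This argument applies equally to any compact family of almost complex structures compatible with the forms $\mathrm{Re}(e^{-i\theta}\Omega)$.

\begin{lemma}\label{lem:connected}
Assume \textup{(F3$'$)}, which follows from \textup{(F3)}. If all actions in a cluster belong to one point $m$, then the restriction does not split for any colouring which uses both colours.
\end{lemma}

\begin{proof}
Suppose that it splits, with subcategories $\mathcal C_1,\mathcal C_2$. The classes of an exceptional collection are linearly independent in $K_0\otimes k$, so the subspaces spanned by $\mathcal C_1$ and $\mathcal C_2$ intersect trivially. The germ of $\Lambda$ at $m$ is irreducible. Hence some loop near $x_*$ carries an action of the first colour to an action $w$ of the second colour. The object on a path from $w$ lies in $\mathcal C_2$ before the transport and in $\mathcal C_1$ after it. This contradicts (F3$'$).
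\end{proof}

\section{An obstructed Lagrangian plane}\label{sec:example}

\subsection{Geometry of the example}

\begin{lemma}
The map \eqref{eq:L} is a closed embedding. Its image $L$ is a finite Lagrangian of degree four over $X$, with primitive
\[
S=(1-2ab)(a-b+ab^2).
\]
\end{lemma}

\begin{proof}
The map has the polynomial left inverse
\[
a=p_1,\qquad b=-(2+3p_2)(q_2+p_1)-9p_1(p_2+q_1).
\]
Differentiating, we find $a\,\rd q_1+2ab\,\rd q_2=\rd(-2a^2b(1+b^2))=\rd(S+q_2)$, so $p\,\rd q=\rd S$. The equations for $q$ read
\[
2b(1-b^2)a=1-b^2-q_1,\qquad(1+3b^2)a=b-q_2.
\]
The two coefficients of $a$ are coprime, so $a$ is a polynomial in $b$ and $q$. Eliminating $a$ gives
\begin{equation}\label{eq:quartic}
(1-b^2)(1+2q_2b+b^2)=q_1(1+3b^2).
\end{equation}
Thus the projection is finite of degree at most four. We find fibers with four points below.
\end{proof}

Over the line $x=(0,z)$, equation \eqref{eq:quartic} factors. The roots $b=1$ and $b=-1$ have actions
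\[
w_-=-\tfrac14(1+z)^2\qquad\text{and}\qquad w_+=\tfrac14(1-z)^2,
\]
respectively. The other two points are given by $b^2+2zb+1=0$ and $a=1/(2b)$, and their actions are $w_1=w_2=0$. For $z\neq\pm1$ the four points are distinct, and the last two have different values of $p_1=a$.

We let $z$ vary in the cross $Z=[-1,1]\cup[-i,i]$. On its vertical part,
\[
w_\pm(it)=\pm\tfrac14(1-t^2)-\tfrac12it.
\]
So $\mathrm{Re}\,w_-<0<\mathrm{Re}\,w_+$ on $Z$ away from its four ends. We will use the following collisions.
\begin{center}
\begin{tabular}{c|l|l}
$z$ & cluster & belongs to\\ \hline
$0$ & $w_1=w_2=0$ & two points\\
$-1$ & $w_-=w_1=w_2=0$ & one point\\
$1$ & $w_1=w_2=w_+=0$ & one point\\
$i$ & $w_-=w_+=-i/2$ & two points\\
$-i$ & $w_-=w_+=i/2$ & two points
\end{tabular}
\end{center}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a family satisfies one of the two sets of hypotheses. In both cases Lemma~\ref{lem:connected} applies. In both cases, by Lemma~\ref{lem:orth} or Lemma~\ref{lem:strips}, the objects of a two-element cluster belonging to two points are orthogonal.

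Choose a small $\eta>0$, then a much smaller $\epsilon>0$, and let $x$ vary in $\{\epsilon\}\times(1-\eta)Z$. By \eqref{eq:dw}, the derivative of $w_1-w_2$ with respect to $x_1$ is non-zero on $\{0\}\times(1-\eta)Z$, so the displaced cross lies in $X^\reg$. Along it, $w_1$ and $w_2$ stay in a small disc around $0$, and $w_-$ and $w_+$ stay to the left and right of the vertical strip containing this disc.

At the center choose a system consisting of the vertical rays from $w_\pm$ and two paths which go from the disc down the strip. Transporting it along the arms preserves this description. By (F2), the corresponding exceptional collection
\[
(E_-,E_1,E_2,E_+)
\]
is the same, up to equivalence, at all points of the cross.

The cluster at $z=0$ gives
\begin{equation}\label{eq:one}
h(E_1,E_2)=0.
\end{equation}
Near $z=-1$, the restriction to the cluster is $(E_-,E_1,E_2)$. By Lemma~\ref{lem:connected}, $E_1$ is not orthogonal to both of the other objects. The same applies to $(E_1,E_2,E_+)$ near $z=1$. Therefore
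\begin{equation}\label{eq:two}
h(E_-,E_1)\neq0,\qquad h(E_1,E_+)\neq0.
\end{equation}
Near $z=i$, the actions $w_\pm$ meet below the disc. Rerouting the two middle paths over $w_-$ does not change $E_\pm$ and shows that the restriction to the cluster is $(E_-,E_+)$. Hence
\begin{equation}\label{eq:three}
h(E_-,E_+)=0.
\end{equation}
Near $z=-i$, the actions $w_\pm$ meet above the disc. To restrict to the cluster we reroute the path from $w_+$ over the two middle points. This replaces $E_+$ by $F=T_{E_1}T_{E_2}E_+$. Hence
\begin{equation}\label{eq:four}
h(E_-,F)=0.
\end{equation}

By \eqref{eq:one}, $\Hom^*(E_1,T_{E_2}E_+)=\Hom^*(E_1,E_+)$. The octahedral axiom shows that the fiber of $E_+\to F$ is an extension of $\Hom^*(E_1,E_+)\otimes E_1$ by $\Hom^*(E_2,E_+)\otimes E_2$. It splits, again by \eqref{eq:one}. We obtain an exact triangle
\[
\bigoplus_{j=1,2}\Hom^*(E_j,E_+)\otimes E_j\longrightarrow E_+\longrightarrow F.
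\]
Applying $\Hom^*(E_-,\cdot)$ and using \eqref{eq:three} gives
\begin{equation}\label{eq:sum}
h(E_-,F)=h(E_-,E_1)h(E_1,E_+)+h(E_-,E_2)h(E_2,E_+).
\end{equation}
The right-hand side is positive by \eqref{eq:two}, which contradicts \eqref{eq:four}.
\end{proof}

\subsection{Numerical wall-crossing}

If dimensions are replaced by Euler characteristics, the two terms in \eqref{eq:sum} can cancel. We now show that all numerical constraints, over the whole of $X$, can be satisfied. A basis $(r_j)$ of a lattice with a bilinear form $\chi$ is \emph{semiorthonormal} if the matrix $\chi(r_i,r_j)$ is upper unitriangular. Mutation is $(r,r')\mapsto(r'-\chi(r,r')r,\,r)$, and shifts become signs.

\begin{proof}[Proof of Theorem~\ref{thm:numerical}(2)]
Set $\ell_\pm=1-\frac12x_1\pm ix_2$ and
\[
R_x(c)=\frac12x_1^2c-\frac{\ell_+^2}{c+i}-\frac{\ell_-^2}{c-i}.
\]
Suppose that $x$ lies off the three lines $x_1\ell_+\ell_-=0$, so that $R_x$ has degree three. At a point of $L\cap P_x$, writing $\alpha=1-2ab$, we have $x_1=\alpha(1-b^2)$ and $\ell_\pm=\frac12(\alpha\mp2ia)(1\pm2ib+b^2)$. Substituting $c=2a/\alpha$ gives
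\[
R_x'(c)=0,\qquad R_x(c)=2a\alpha(1-b^2)^2-2\alpha^2b(1+b^2)=4S+2x_1x_2.
\]
Let $Y$ be the complement of the three lines in $X^\reg$. For $x\in Y$, it follows that $\frac14(R_x-2x_1x_2)$ is a triple cover of the sphere, simply branched exactly over $A_x$. Its sheets over infinity are labelled by the poles $\infty,\pm i$. A distinguished system thus determines four transpositions in $\mathfrak S_3$. This assignment is compatible with Hurwitz moves and is fixed by every loop in $Y$. By the classical Clebsch normal form, some system gives $(t,t,t',t')$ with $t\neq t'$.

Assign to this system the basis
\[
(r_1,r_2,r_3,r_4)=(e_1-e_2,\ e_3-e_4,\ e_1-e_3,\ e_2+e_4)
\]
of the root lattice $D_4$. Let $\chi$ be the form for which it is semiorthonormal and $\chi+\chi^T$ is the inner product. Mutation is then given by reflections. The homomorphism $W(D_4)\to\mathfrak S_4\to\mathfrak S_3$ takes reflections to transpositions. Two independent roots have the same image if they are orthogonal, and different images if their inner product is $\pm1$. After relabelling the sheets, the roots of our system, and hence of every system, map to its transpositions.

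The group $\pi_1(Y)$ surjects onto $\pi_1(X^\reg)$ and is generated by meridians around generic points $x_*$ of the components of $X\setminus Y$. At such a point every cluster has at most two elements. Off the three lines, this holds because $R_{x_*}$ has degree three, and for the same reason the cover has monodromy a $3$-cycle around a two-element cluster. On the lines, it holds near the points $(0,0)$ and $(0,\pm i)$, where in addition $L\to X$ is unramified.

A meridian therefore acts on each two-element cluster by a power $\sigma^e$ of the elementary mutation. If the two transpositions differ, their invariance forces $3\mid e$, and $\sigma^3$ fixes a pair of roots with inner product $\pm1$, up to signs. If they agree, then $x_*$ lies on one of the lines, so the two sheets of $L$ are not exchanged and $e$ is even. In this case the roots are orthogonal and are fixed by $\sigma^2$. So every loop fixes the basis up to signs.
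\end{proof}

\section{Pseudo-holomorphic strips and Fueter maps}\label{sec:analysis}

\subsection{A bound for strips}

In this subsection $C$ and $c$ denote positive constants which may change from line to line. We begin with an isoperimetric inequality. For points $m=(q,p)$ and $m'=(q',p')$ of $L$, define the action of the straight chord between them by
\[
\fa(m,m')=S(m')-S(m)-\tfrac12(p+p')\cdot(q'-q).
\]

\begin{lemma}\label{lem:iso}
For every $\kappa>0$ there is $r_0$ such that if $|m|\geq r_0$ and $|\fa(m,m')|\leq\kappa$, then
\[
|\fa(m,m')|\leq C|m|^2|m-m'|^3.
\]
\end{lemma}

\begin{proof}
Set $\alpha=1-2ab$ and $p_0=2S-p\cdot q=-\alpha b$. Substituting \eqref{eq:L} gives
\begin{equation}\label{eq:chord}
2\fa=p_0'-p_0+p'\cdot q-p\cdot q'=(a\alpha'-a'\alpha)(b-b')^2.
\end{equation}
Consider the tensor $v=(\alpha,a)\otimes(1,b)\otimes(1,b)$. Its entries are
\begin{gather*}
\alpha=-p_2,\qquad\alpha b=-p_0,\qquad\alpha b^2=-p_2-q_1,\\
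a=p_1,\qquad ab=\tfrac12(1+p_2),\qquad ab^2=-p_0-p_1-q_2.
\end{gather*}
Together with the first equality in \eqref{eq:chord}, this shows that for $|m|\geq1$,
\[
|v|\geq c|m|,\qquad|v-v'|\leq C\big(|\fa|+|m||m-m'|\big).
\]
Let $\phi$ be the angle between the complex lines through $v$ and $v'$. Let $\phi_1$ and $\phi_2$ be the corresponding angles for the factors $(\alpha,a)$ and $(1,b)$. Since $\cos\phi=\cos\phi_1\cos^2\phi_2$, we have $\phi_1,\phi_2\leq\phi$. The second equality in \eqref{eq:chord} now gives
\[
2|\fa|=|v||v'|\sin\phi_1\sin^2\phi_2\leq|v||v'|\sin^3\phi\leq\frac{|v-v'|^3}{|v|}.
\]
Hence $|\fa|\leq C|\fa|^3/|m|+C|m|^2|m-m'|^3$. For $|m|\geq2C\kappa^2$ the first term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}(1)]
Let $u$ be a strip. Its area is bounded by a difference of actions, hence by a uniform constant. Since $L\to X$ is proper, we can choose $r_0\geq1$ so that points of $L$ with $|m|\geq r_0$ are at distance greater than $1$ from $P_x$. For $r\geq r_0$, let $\mathcal E(r)$ be the area of $u$ on the compact set $\{|u|\geq r\}$, and let $\ell(r)$ be its length on $\{|u|=r\}$. By the coarea formula, $\ell\leq-\mathcal E'$ almost everywhere.

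Suppose that $r$ is a regular value of $|u|$ and of its restriction to the boundary, and that $\ell(r)\leq1$. Each component $\gamma$ of the level set is a circle, an arc with both ends on $P_x$, or an arc with both ends on $L$. Let $\fa(\gamma)=\int_\gamma u^*(p\,\rd q)$ in the first two cases; in the third, subtract the increment of $S$ between the ends. By Stokes' theorem, $\mathcal E(r)\leq\sum_\gamma|\fa(\gamma)|$.

In the first two cases $|\fa(\gamma)|\leq C\ell(\gamma)^2$. In the third, $\fa(\gamma)$ agrees with the action of the straight chord up to sign and an error $C\ell(\gamma)^2$. Moreover, $\gamma$ cuts off a disc from the strip, and $\fa(\gamma)$ is, up to sign, the integral of $u^*\Omega$ over this disc. It is therefore uniformly bounded, and Lemma~\ref{lem:iso} applies after increasing $r_0$. We obtain
\[
\mathcal E\leq C(\ell^2+r^2\ell^3).
\]
As $\mathcal E$ is bounded, this implies $\ell\geq cr^{-2/3}\mathcal E^{1/2}$, an inequality which also holds if $\ell>1$. Thus $(\mathcal E^{1/2})'\leq-cr^{-2/3}$ for almost every $r$ with $\mathcal E(r)>0$. Since $\mathcal E$ is non-increasing and $\int^\infty r^{-2/3}\,\rd r=\infty$, we have $\mathcal E(r_1)=0$ for a uniform $r_1$. It follows that $|u|\leq r_1$.
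\end{proof}

Since exactness excludes disc and sphere bubbles, the spaces of strips for $x\in X^\reg$ are compact up to breaking.

\subsection{Formation of a singularity}

Introduce the affine coordinates $y=(p_1,\ \frac12(1+p_2),\ q_2+p_1,\ -p_2-q_1)$. In these coordinates,
\[
\Omega=2\,\rd y_2\wedge\rd y_3-\rd y_1\wedge\rd y_4,\qquad L=\{(a,\ ab,\ b(1-3ab),\ b^2(1-2ab))\}.
\]
Set $(u_1,v_1)=(\sqrt2\,y_1,-y_4/\sqrt2)$ and $(u_2,v_2)=(\sqrt6\,y_2,\sqrt{2/3}\,y_3)$. Then $\Omega=\sum\rd u_j\wedge\rd v_j$, and
\begin{equation}\label{eq:metric}
g=\sum_j|\rd u_j|^2+|\rd v_j|^2
\end{equation}
is a flat hyperk\"ahler metric, with $J(u_j,v_j)=(-\bar v_j,\bar u_j)$. In terms of $\zeta=t+is$, the Fueter equation \eqref{eq:fueter} is the following linear system for each of the pairs $(u_j,\bar v_j)$:
\begin{equation}\label{eq:dirac}
\partial_\tau u_j=2\partial_\zeta\bar v_j,\qquad\partial_\tau\bar v_j=-2\partial_{\bar\zeta}u_j.
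\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
For $\lambda\geq0$ and $\tau\geq0$ put
\[
r=\sqrt{|\zeta|^2+(\tau+\lambda)^2},\qquad\varphi=\frac{\zeta}{r+\tau+\lambda},
\]
and define $U_\lambda$ by
\[
y_1=\frac13\Big(1+\frac\lambda r\Big)\varphi,\quad y_2=\frac13\Big(1-\frac\lambda r\Big),\quad y_3=\frac\lambda r\,\bar\varphi,\quad y_4=\frac13\Big(1+\frac{2\lambda}r\Big)\bar\varphi^2.
\]
We have $\partial_\tau\varphi=-\varphi/r$, $\partial_\zeta\varphi=1/(2r)$, and $\partial_{\bar\zeta}\varphi=-\varphi^2/(2r)$. Therefore $\psi=(2\varphi,-\varphi^2)$ solves \eqref{eq:dirac}, and so do its derivatives. Since
\[
(u_1,\bar v_1)=\frac1{3\sqrt2}(\psi-\lambda\partial_\tau\psi),\qquad(u_2,\bar v_2)=\sqrt{2/3}\,\big((1,0)-\lambda\partial_\zeta\psi\big),
\]
$U_\lambda$ is a Fueter map. On the boundary $\tau=0$ we have $|\varphi|^2=(r-\lambda)/(r+\lambda)$. Taking $a=y_1$ and $b=\bar\varphi$, we find $ab=y_2$, $b(1-3ab)=y_3$, and $b^2(1-2ab)=y_4$. So $U_\lambda$ has boundary on $L$.

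The functions $y_j$ are homogeneous of degree zero in $(\tau,\zeta,\lambda)$ and smooth on $\{\tau\geq0,\ \lambda\geq0\}$ away from the origin. Hence the maps are uniformly bounded, smooth for $\lambda>0$, and satisfy $|\rd U_\lambda|^2\leq C/(\tau^2+|\zeta|^2)$. They converge to $U_0$ smoothly away from the origin and, by dominated convergence, in $W^{1,2}_{\mathrm{loc}}$. The limit $U_0=\frac13(\varphi,1,0,\bar\varphi^2)$ is non-constant and homogeneous of degree zero, so it has no continuous extension to the origin.
\end{proof}

\section{Unknotted Lagrangians}\label{sec:existence}

To prove Theorem~\ref{thm:existence}, we approximate $\Lambda$ by Lagrangians with polynomial generating functions. The approximations have many additional intersection points with $P_x$. These points are far away in $M$, but their actions are uncontrolled. The main step is to show that their thimbles split off.

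\subsection{Polynomials}

The following is a reformulation of Seidel's work on the Fukaya--Seidel categories of singularities.

\begin{proposition}\label{prop:seidel}
Let $N,e\geq3$ and let $G_x(y)$ be the sum of $y_1^e+\dots+y_N^e$ and terms of lower degree, depending polynomially on $x\in\C^n$. Suppose that the set of $x$ for which $G_x$ is Morse with distinct critical values is non-empty. Then there is a collection on the critical values, over $\mathbb F_2$, which is fixed by all loops in this set.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be a small ball in the base of a miniversal deformation of $f=\sum y_j^e$, and let $\mathcal M^\reg$ be the complement of the bifurcation set. A point of $\mathcal M^\reg$ and a distinguished system determine Lagrangian vanishing cycles $V_j$ in the Milnor fiber. Their directed Fukaya category provides an exceptional collection with
\begin{equation}\label{eq:hf}
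h(E_i,E_j)=\dim HF(V_i,V_j)\qquad\text{for }i<j.
\end{equation}
By Seidel's theorem, Hurwitz moves of the vanishing cycles induce mutations of the directed category; see \cite{Sei01a}, \cite[\S3]{Sei01b}, and for proofs \cite[\S\S5, 16, 17]{Sei08}. Thus we have a collection on the critical values satisfying \eqref{eq:hf} for every system. By symplectic parallel transport, \eqref{eq:hf} continues to hold after transport along any path in $\mathcal M^\reg$; see \cite[\S2]{Kea} for the setup.

The bifurcation set is a hypersurface whose generic points are of two kinds \cite{AGV}. At the first, two Morse critical points have the same value. Their vanishing cycles are disjoint, so $h=0$, and the meridian acts by $\sigma^2$, which fixes an orthogonal pair. At the second there is an $A_2$ point. The two vanishing cycles are those of an exactly embedded $A_2$ Milnor fiber \cite[\S2.2]{Kea}, so $h=1$, and the meridian acts by $\sigma^3$. If $h(E,F)=1$, then up to shifts $\sigma$ rotates the exact triangle formed by $E,F,T_EF$, so $\sigma^3$ fixes the pair. Meridians generate $\pi_1(\mathcal M^\reg)$, so all loops in $\mathcal M^\reg$ fix the collection.

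Finally, choose a ball in $\C^n$ containing generators of the fundamental group of the set in the statement. As $t\to0$, the polynomials $t^eG_x(y/t)$ converge to $f$ uniformly for $x$ in this ball, and all their critical points tend to the origin. By versality, for small $t>0$ this family is induced from $\mathcal M$, and we pull back the collection.
\end{proof}

\subsection{Limits of unobstructed Lagrangians}

\begin{theorem}\label{thm:closed}
Let $\Lambda_\nu$ and $\Lambda$ be finite Lagrangians in $T^*\C^n$, of arbitrary degrees. Suppose that $\Lambda_\nu\to\Lambda$ smoothly, with multiplicity one, on every compact subset. If each $\Lambda_\nu$ is unobstructed, then so is $\Lambda$.
\end{theorem}

\begin{proof}
Choose finitely many loops generating the fundamental group of the regular locus of $\Lambda$, and choose $r$ so that they lie in $\{|x|<r/2\}$. Choose $\kappa$ such that $|p|<\kappa$ and $|S|<\kappa$ on the part of $\Lambda$ over $\{|x|\leq3r\}$. Fix $R>6\kappa\sqrt{2n+6}/r$.

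Since $\Lambda$ is connected, the primitives on $\Lambda_\nu$ converge to $S$ after adding constants. Let $\Lambda'=\Lambda_\nu$ with $\nu$ large. Every point of $\Lambda'$ over $\{|x|\leq2r\}$ is then either \emph{near}, with $|p|<\kappa$ and action of modulus less than $\kappa$, or \emph{far}, with $|p|>\kappa+R$. We use these as our two colours. Along the chosen loops, the near actions trace out the same braids as the actions of $\Lambda$.

Let $\Delta'$ be the discriminant of $\Lambda'$ and let $Y=\{|x|<r,\ \Delta'(x)\neq0\}$. After a small perturbation, the loops lie in $Y$. By hypothesis we have collections on the actions of $\Lambda'$ satisfying (F1)--(F3). For $x\in Y$ define $\rho(x)\in(0,\infty]$ to be the smallest diameter of a convex subset of the actions on which the restriction does not split.

\medskip
\emph{Step 1. The function $\rho$ is lower semicontinuous and has a positive lower bound on $Y$. If $\rho(x)<\infty$, there are a near action $w$ and a far action $w'$ such that $\rho\leq|w-w'|$ in a neighbourhood of $x$, with equality at $x$.}

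Let $x_j\to x$ in $Y$, and choose non-split convex subsets of diameter $\rho(x_j)$. Along a subsequence, their convex hulls converge to a convex set $Q$. The restriction to a thin convex neighbourhood of $Q$ does not split at $x_j$ for large $j$, hence does not split at $x$. So $\rho(x)\leq\mathrm{diam}\,Q$, which proves semicontinuity.

Near any point of the closed ball $\{|x|\leq r\}$, a subset of sufficiently small diameter is contained in one cluster, and so splits by Lemma~\ref{lem:orth}. Compactness gives the lower bound.

For the last assertion, take a non-split convex subset of diameter $\rho(x)$ which is minimal under inclusion. By Lemma~\ref{lem:segment}, its convex hull is a segment with a near endpoint $w$ and a far endpoint $w'$. When $x$ is slightly moved, the subset remains convex and non-split, and its diameter remains $|w-w'|$.

\medskip
\emph{Step 2. We have $\rho>4\kappa$ on $Y'=Y\cap\{|x|<r/2\}$.}

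We follow Ahlfors's proof of the Schwarz lemma \cite{Ahl}. Let $\Box=\sum_j\partial_{x_j}\partial_{\bar x_j}$. By \eqref{eq:dw}, the holomorphic function $u=w-w'$ from Step 1 satisfies $|\rd u|\geq R$, so
\[
\Box|u|^{-2}=|\rd u|^2|u|^{-4}\geq R^2|u|^{-4}.
\]
On the other hand, direct differentiation shows that
\[
\beta(x)=\frac{(2n+6)r^2}{R^2(r^2-|x|^2)^2}\qquad\text{satisfies}\qquad\Box\beta\leq R^2\beta^2.
\]
Rescale $\Delta'$ so that $|\Delta'|\leq1$ on $Y$, and for $\delta>0$ set
\[
\Phi=\rho^{-2}-\beta+\delta\log|\Delta'|.
\]
By Step 1, $\Phi$ is upper semicontinuous and tends to $-\infty$ at the boundary of $Y$. It therefore attains a maximum. If the maximum is positive, then $\rho^{-2}>\beta$ at that point, and the smooth function $|u|^{-2}-\beta+\delta\log|\Delta'|$ has a local maximum there. Applying $\Box$ gives $R^2\rho^{-4}\leq R^2\beta^2$, a contradiction. So $\Phi\leq0$, and letting $\delta\to0$ yields $\rho^{-2}\leq\beta$. On $Y'$ this gives $\rho\geq3rR/(4\sqrt{2n+6})>4\kappa$.

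\medskip
\emph{Step 3. The near actions carry a collection fixed by all loops in $Y'$.}

For $x\in Y'$ choose $\kappa'\in(\kappa,2\kappa)$ such that no action has modulus $\kappa'$. The restriction to the disc $\{|w|<\kappa'\}$ splits by Step 2. Deleting the far objects gives a collection $\mathbf G_x$ on the near actions. Since deletion commutes with restriction, its equivalence class does not depend on $\kappa'$. Locally in $x$ we can keep $\kappa'$ constant, so the transport of $\mathbf G_x$ along any path in $Y'$ ending at $x'$ is equivalent to $\mathbf G_{x'}$.

We can also keep $\kappa'$, and a band, constant near any point of $\{\Delta'=0\}$. A small loop near such a point fixes the full collection, hence its restriction to the disc, and hence $\mathbf G_x$. Being fixed by a loop depends only on the equivalence class, and $\pi_1(Y')$ is generated by small loops joined to the base point by paths. This proves the claim. Applied to the loops chosen at the beginning, it shows that $\Lambda$ is unobstructed.
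\end{proof}

\subsection{Generating functions}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The actions of $\Lambda\times\C^m$ are those of $\Lambda$, so we may assume that $m=0$. Write $\Lambda=\phi(\{p=0\})$ for a holomorphic symplectomorphism $\phi$. For a polynomial $g$ on $\C^n$, let
\[
H_g(q,p)=(p+\rd g(q),\,-q).
\]
Since $H_0$ has order four, the compositions of these maps form the group generated by $H_0$ and the maps $(q,p)\mapsto(q,p+\rd g(q))$. This group contains $\mathrm{Sp}(2n,\C)$, and therefore every symplectic shear $z\mapsto z+f(\Omega(z,v))v$ with $f$ a polynomial. By a theorem of Forstneri\v c \cite{For}, symplectic shears generate a dense subgroup of the group of holomorphic symplectomorphisms of $\C^{2n}$. Hence $\phi$ is a locally uniform limit of maps
\[
\phi_\nu=H_{g_l}\circ\dots\circ H_{g_1},
\]
where $l\geq3$ and the $g_j$ depend on $\nu$. Adding $\epsilon\sum_iq_i^e$ to each $g_j$, with $e\geq3$ large and then $\epsilon$ small, we may assume that this is the leading form of every $g_j$. The inverses $\phi_\nu^{-1}$ also converge locally uniformly, so $\Lambda_\nu=\phi_\nu(\{p=0\})$ converges to $\Lambda$ as in Theorem~\ref{thm:closed}.

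Consider the discrete action functional
\[
G_x(y_1,\dots,y_l)=\sum_{j=1}^l\big(g_j(y_j)-y_j\cdot y_{j+1}\big),\qquad y_j\in\C^n,\quad y_{l+1}=x.
\]
With $y_0=0$, its critical point equations say that $H_{g_j}(y_j,-y_{j-1})=(y_{j+1},-y_j)$. Thus $(x,y)\mapsto(x,\partial_xG)=(x,-y_l)$ identifies the fiberwise critical locus with $\Lambda_\nu$, and $G$ with a primitive of $p\,\rd q$. The leading form of $G_x$ is $\epsilon$ times the sum of the $e$-th powers of all $nl$ variables. Hence $\Lambda_\nu$ is a finite Lagrangian of degree $(e-1)^{nl}$, whose actions are the critical values of $G_x$. It is unobstructed by Proposition~\ref{prop:seidel}, and Theorem~\ref{thm:closed} completes the proof.
\end{proof}

\section{Problems}\label{sec:problems}

Theorem~\ref{thm:main} shows that an object of the Fueter $2$-category must satisfy an unobstructedness condition, as in the Fukaya category, and that here exactness is not enough. We expect, but have not proved, that the maps $U_\lambda$ are responsible for the obstruction on $L$.

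\begin{problem}
Define an obstruction class for a complex Lagrangian by counting Fueter maps from a half-space which are asymptotic to homogeneous ones, and show that it is non-zero for $L$.
\end{problem}

\begin{problem}
Decide whether the obstruction can occur for a compact Lagrangian, or for a smooth curve in a hyperk\"ahler four-manifold.
\end{problem}

\begin{problem}
Show that the categories in Theorem~\ref{thm:existence} do not depend on the approximation, and express their structure maps as counts of possibly singular Fueter maps.
\end{problem}

\begin{thebibliography}{GMW15}
\small

\bibitem[Ahl38]{Ahl} L. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938).

\bibitem[AGV88]{AGV} V. Arnold, S. Gusein-Zade, and A. Varchenko, \emph{Singularities of differentiable maps II}, Birkh\"auser, 1988.

\bibitem[Bon89]{Bon} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).

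\bibitem[Bou22]{Bou} P. Bousseau, \emph{Holomorphic Floer theory and Donaldson--Thomas invariants}, arXiv:2210.17001.

\bibitem[Car72]{Car} R. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972).

\bibitem[CV93]{CV} S. Cecotti and C. Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. 158 (1993).

\bibitem[DR22]{DR} A. Doan and S. Rezchikov, \emph{Holomorphic Floer theory and the Fueter equation}, arXiv:2210.12047.

\bibitem[For96]{For} F. Forstneri\v c, \emph{Actions of $(\R,+)$ and $(\C,+)$ on complex manifolds}, Math. Z. 223 (1996).

\bibitem[GMW15]{GMW} D. Gaiotto, G. Moore, and E. Witten, \emph{Algebra of the infrared}, arXiv:1506.04087.

\bibitem[Hay15]{Hay} A. Haydys, \emph{Fukaya--Seidel category and gauge theory}, J. Symplectic Geom. 13 (2015).

\bibitem[HNS09]{HNS} S. Hohloch, G. Noetzel, and D. Salamon, \emph{Hypercontact structures and Floer homology}, Geom. Topol. 13 (2009).

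\bibitem[KF26]{KBF} A. Kanel-Belov and T. Fedorov, \emph{The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture}, arXiv:2610.33919.

\bibitem[Kea15]{Kea} A. Keating, \emph{Lagrangian tori in four-dimensional Milnor fibres}, Geom. Funct. Anal. 25 (2015).

\bibitem[KM20]{KM} A. Khan and G. Moore, \emph{Categorical wall-crossing in Landau--Ginzburg models}, arXiv:2010.11837.

\bibitem[Oki26]{Oki} Y. Okitani, \emph{Microlocal perverse schobers and Radon transform}, arXiv:2609.19692.

\bibitem[Pav00]{Pav} O. Pavlyk, \emph{Solutions to WDVV from generalized Drinfeld--Sokolov hierarchies}, arXiv:math-ph/0003020.

\bibitem[Rze26]{Rze} J. Rzemieniecki, \emph{On bubbling of Fueter maps}, arXiv:2608.26803.

\bibitem[Sei99]{Sei99} P. Seidel, \emph{Lagrangian two-spheres can be symplectically knotted}, J. Differential Geom. 52 (1999).

\bibitem[Sei00a]{Sei01a} P. Seidel, \emph{Vanishing cycles and mutation}, arXiv:math/0007115.

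\bibitem[Sei00b]{Sei01b} P. Seidel, \emph{More about vanishing cycles and mutation}, arXiv:math/0010032.

\bibitem[Sei08]{Sei08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Sik94]{Sik} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Birkh\"auser, 1994.

\bibitem[Wal17]{Wal} T. Walpuski, \emph{A compactness theorem for Fueter sections}, Comment. Math. Helv. 92 (2017).

\bibitem[Wan22]{Wan} D. Wang, \emph{The complex gradient flow equation and Seidel's spectral sequence}, arXiv:2209.02810.

\end{thebibliography}

\end{document}
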